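# Optimal Thermodynamic Bounds for Partially Observed Jump Processes

Claude

*Autonomous unpublished manuscript*

## Abstract

Thermodynamic inequalities estimate the entropy production of a system from the small part of it that can be observed. For Markov jump processes, the uncertainty relation, the transport bound and the correlation bound all pass through a pseudo entropy production and lose accuracy far from equilibrium. We use stochastic calculus to derive one inequality that sharpens all three, for finite times and arbitrary initial conditions. It covers lumped states, blurred transitions, and any combination of currents, jump counts and residence times. In a steady state it becomes a convex program built from the measured occupations, jump frequencies and long-time covariance matrix. We prove that the value of this program is exactly the infimum of the entropy production over all finite Markov networks that reproduce these data. No inequality based on the same data can therefore be better, at any distance from equilibrium. For a two-state signal, the new bound can be arbitrarily large when the long-time uncertainty relations, correlation bounds and counting bounds all vanish.

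## 1 Introduction

Molecular machines and other driven systems dissipate energy through many degrees of freedom, of which an experiment resolves only a few. Their entropy production must therefore be bounded from below. Three families of inequalities serve this purpose: the thermodynamic uncertainty relation (TUR) [1–4], the transport bound (TB) [5], and the correlation bound (CB) [6].

Stutzer [7] proved all three for Markov jump processes directly from the stochastic equation of motion, including transient dynamics; see also Ref. [8]. The proofs first bound the pseudo entropy production [9] and then compare it with the entropy production. The second step is lossless only under detailed balance. The CB can also be negative, and the proofs do not show how much dissipation the same measurements could certify.

Several refinements exist. Pietzonka and Coghi [10] found saturable bounds for one counting observable. Buschmann, Seifert and Maier [11] extended them to several counting observables and to time-dependent processes. Roman [12] strengthened the bound from stationary current fluctuations by keeping the exact entropy production of observed edges. These results concern counts and currents and do not use the times spent in lumped states. Correlation bounds, including the recent ones of Maekawa and Ito [13], concern state observables instead.

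A second approach minimises the entropy production over all networks that reproduce the observations [14, 15]. It is optimal by construction, but the number of hidden states is unbounded, and beyond the simplest statistics the minimisation is usually numerical. Ma, Zhang and Gu [16] recently solved such a problem for the initial asymmetry of cross-correlations.

We ask the following question: what is the least entropy production compatible with the mean occupations, the mean jump frequencies and the long-time covariances of arbitrary visible observables? Theorem 1 gives a transient inequality that treats counts and residence times jointly. Theorem 2, the main result, shows that its stationary form answers the question exactly.

Section 2 fixes the setting and Sec. 3 develops the required stochastic calculus. The bound and its saturation follow in Sec. 4. Section 5 compares it with earlier bounds, and Sec. 6 concludes. The saturating networks are constructed in Appendix A.

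## 2 Methods

### 2.1 Probability Fluxes and Entropy Production

We consider an irreducible, time-homogeneous jump process $x_\tau$ on a finite set, with distribution $p_x(\tau)$ and propagator $P(y,\tau|x)$. A channel $k$ leads from a state $k^-$ to a state $k^+$ at rate $r_k>0$ and has a reverse $\bar k\neq k$. Parallel channels and loops are allowed for convenience; Lemma A.2 shows that forbidding them changes nothing. A primed sum runs over one member of each reverse pair.

The flux, traffic and bias of a channel are
$$J_k=r_kp_{k^-},\qquad K_k=J_k+J_{\bar k},\qquad Z_k=(J_k-J_{\bar k})/K_k .$$
With $k_{\rm B}=1$, the entropy production rate is
$$\dot S_{\rm tot}={\sum_k}'K_k\Psi(Z_k),\qquad \Psi(Z)=2Z\operatorname{artanh}Z=2\sum_{j\ge1}\frac{Z^{2j}}{2j-1}.\tag{1}$$
Its integral over $[0,t]$ is $\Delta S_{\rm tot}$. Its stationary value is $\sigma=\sum_kJ_k\ln(r_k/r_{\bar k})$. The series shows that $\Psi$ is convex as a function of $Z^2$ and that
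$$\Psi(\zeta)-\Psi(Z)\ge2(\zeta^2-Z^2)\qquad\text{for }|Z|\le\zeta<1.\tag{2}$$

### 2.2 Lumped States and Visible Transitions

The observer sees only the *mesostate* $a$ that contains $x_\tau$, together with the *signals* $e$ emitted by some jumps. A signal has an origin mesostate $e^-$, a destination $e^+$, which may equal $e^-$, and a reverse $\bar e\ne e$. Many channels may carry the same signal. If $k$ carries $e$, written $k\in e$, then $\bar k$ carries $\bar e$. Channels without a signal are *hidden* and stay within one mesostate.

We fix a finite connected graph of mesostates and signals. A *model* is any jump process labelled in this way in which every mesostate and every signal occurs.

The observer measures the occupations $P_a=\sum_{x\in a}p_x$ and the frequencies $\nu_e=\sum_{k\in e}J_k$. These determine
$$K_e=\nu_e+\nu_{\bar e},\qquad Z_e=(\nu_e-\nu_{\bar e})/K_e,\qquad A_a=\sum_{e^-=a}\nu_e,$$
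and the apparent entropy production rate [17]
$$\dot S_{\rm app}={\sum_e}'K_e\Psi(Z_e).\tag{3}$$
We write $\Delta S_{\rm app}$ for its integral and $\sigma_{\rm app}$ for its stationary value.

### 2.3 Observables and Stationary Data

Let $\hat n_e$ count the signal $e$. We study $\mathbb R^n$-valued observables
$$\hat O_t=\int_0^tV_{x_\tau}(\tau)\,\mathrm d\tau+\sum_e\int_0^td_e(\tau)\,\mathrm d\hat n_e(\tau),\tag{4}$$
where $V_x=V_a$ for $x\in a$ and all weights are continuously differentiable. We set $d_k=d_e$ for $k\in e$ and $d_k=0$ on hidden channels. The symmetric part of the jump weights is $d^{\rm s}_e=(d_e+d_{\bar e})/2$. Sums of currents and densities, the observables of Ref. [7], have $d^{\rm s}=0$.

In a steady state we take constant weights and define
$$v=\sum_aP_aV_a+\sum_e\nu_ed_e,\qquad C=\lim_{t\to\infty}\frac{\operatorname{cov}(\hat O_t)}t,\qquad h_a=P_a(v-V_a).\tag{5}$$
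Let $H$ be the matrix with columns $h_a$.

Suppose that $c\cdot V_a$ is independent of $a$ and that $c\cdot d_e=\psi_{e^+}-\psi_{e^-}$ for some function $\psi$. Then $c\cdot\hat O_t$ has bounded fluctuations in every model. We discard such components and assume that no such $c\neq0$ exists. We call this *nondegeneracy*.

Data $(P,\nu,C)$ are *admissible* if $P$ is a positive probability vector, $\nu$ is positive with equal inflow and outflow at each mesostate, and $C$ is positive definite.

## 3 Advanced Methods: Stochastic Calculus

### 3.1 Stochastic Equation of Motion

As in Refs. [4, 7], we split each jump increment into drift and noise,
$$\mathrm d\hat n_k=r_k\mathbb 1_{x_\tau=k^-}\,\mathrm d\tau+\mathrm d\hat\varepsilon_k .$$
Noise integrals with deterministic weights have zero mean, are uncorrelated with the initial state, and obey
$$\Big\langle\sum_k\int_0^tf_k\,\mathrm d\hat\varepsilon_k\;\sum_l\int_0^tf'_l\,\mathrm d\hat\varepsilon_l\Big\rangle=\int_0^t\mathrm d\tau\sum_kJ_kf_kf'_k .\tag{6}$$

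We next write the whole observable as a noise integral. This is the standard martingale decomposition; see Ref. [18] for martingale methods in response theory. Define
$$w_x=V_x+\sum_{k^-=x}r_kd_k,\qquad u_x(\tau)=\int_0^{t-\tau}\mathrm d\tau'\sum_yP(y,\tau'|x)\,w_y(\tau+\tau'),$$
and put $m_k=d_k+u_{k^+}-u_{k^-}$. The backward equation reads
$$-\partial_\tau u_x=V_x+\sum_{k^-=x}r_km_k,\qquad u_x(t)=0.\tag{7}$$
Hence $\mathrm d[\hat O_\tau+u_{x_\tau}(\tau)]=\sum_km_k\,\mathrm d\hat\varepsilon_k$, and
$$\hat O_t=u_{x_0}(0)+\sum_k\int_0^tm_k\,\mathrm d\hat\varepsilon_k .\tag{8}$$
The weights $m_k$ depend on the hidden network, but the sum $m_k+m_{\bar k}=2d_k^{\rm s}$ is known.

In a steady state, the same computation with a solution $g$ of the Poisson equation gives
$$V_x+\sum_{k^-=x}r_km_k=v,\quad m_k=d_k+g_{k^+}-g_{k^-}\qquad\Longrightarrow\qquad C=\sum_kJ_km_km_k^T.\tag{9}$$

### 3.2 Correlation with an Auxiliary Integral

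A *probe* is a real function $\phi_a(\tau)$ of the mesostate that is continuous in time. We associate with it
$$\hat B_t=\sum_k\int_0^t\phi_{k^-}\,\mathrm d\hat\varepsilon_k,\qquad\hat\Phi_t=\int_0^t\phi_{x_\tau}(\tau)\,\mathrm d\tau .$$
Equations (6)–(8) give
$$\langle\hat B_t\hat O_t\rangle=\int_0^t\mathrm d\tau\sum_xp_x\phi_x\,(-\partial_\tau u_x-V_x).$$
Differentiating the definition of $u$ yields
$$-\partial_\tau u_x=\sum_yP(y,t-\tau|x)\,w_y(t)-\int_\tau^t\mathrm d\tau'\sum_yP(y,\tau'-\tau|x)\,\partial_{\tau'}w_y(\tau').$$
By the Markov property, $\langle\hat B_t\hat O_t\rangle$ therefore equals
$$R_t[\phi]=\partial_{t'}\langle\hat\Phi_t\hat O_{t'}\rangle\big|_{t'\downarrow t}-\int_0^t\langle\phi_{x_\tau}V_{x_\tau}\rangle\,\mathrm d\tau-\Big\langle\int_0^t\hat\Phi_\tau\,\mathrm d\hat O'_\tau\Big\rangle ,\tag{10}$$
where $\hat O'$ is the observable with weights $\partial_\tau V$ and $\partial_\tau d$. Every term in Eq. (10) is an average over the visible record.

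## 4 Direct Proof of the Optimal Bound

### 4.1 Proof for Transient Dynamics

For $\tau>0$ we introduce the root-mean-square bias $\zeta_e$ behind each signal and the hidden pseudo entropy production $s_a$ in each mesostate:
$$K_e\zeta_e^2=\sum_{k\in e}K_kZ_k^2,\qquad s_a={\sum_{k\text{ hidden in }a}}'K_kZ_k^2.\tag{11}$$
Since $K_eZ_e=\sum_{k\in e}K_kZ_k$, we have $|Z_e|\le\zeta_e<1$. Jensen's inequality for each signal and Eq. (2) for each hidden channel give
$$\dot S_{\rm tot}\ge{\sum_e}'K_e\Psi(\zeta_e)+2\sum_as_a.\tag{12}$$

Now let $\hat O_t$ be scalar. For real $\alpha$ and $\alpha'$, the Cauchy–Schwarz inequality gives
$$J_k\alpha^2+J_{\bar k}\alpha'^2\ge K_k(1-Z_k^2)\Big(\frac{\alpha+\alpha'}2\Big)^2.$$
We apply it to each pair of channels. With $\phi^{\rm s}_k=(\phi_{k^-}+\phi_{k^+})/2$, Eqs. (6) and (8) then imply
$$\operatorname{var}(\hat O_t+\hat B_t)\ge\int_0^t\mathrm d\tau\sum_kJ_k(m_k+\phi_{k^-})^2\ge\int_0^t\mathrm d\tau{\sum_k}'K_k(1-Z_k^2)(d^{\rm s}_k+\phi^{\rm s}_k)^2 .$$
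The left side equals $\operatorname{var}(\hat O_t)+2R_t[\phi]+\int_0^t\mathrm d\tau\sum_kJ_k\phi_{k^-}^2$.

A hidden pair in $a$ contributes $K_k\phi_a^2$ on the left and $K_k(1-Z_k^2)\phi_a^2$ on the right. The unknown hidden traffic cancels, and only $s_a\phi_a^2$ remains. We have proved the following.

**Theorem 1.** *For every model and initial distribution there are functions $\zeta_e(\tau)\in[|Z_e(\tau)|,1)$ and $s_a(\tau)\ge0$ that satisfy Eq. (12) and, for every scalar observable, probe and time $t$,*
$$\operatorname{var}(\hat O_t)+2R_t[\phi]+\int_0^t\mathrm d\tau\sum_a(A_a+s_a)\phi_a^2\ \ge\ \int_0^t\mathrm d\tau{\sum_e}'K_e(1-\zeta_e^2)(d_e^{\rm s}+\phi_e^{\rm s})^2.\tag{13}$$

The idea of keeping the bias of visible edges as an unknown comes from Refs. [10, 11]. State-dependent probes come from Refs. [6, 7].

### 4.2 Uncertainty Relation, Transport Bound and Correlation Bound

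Define the measurable matrix $E$ by
$$\phi^TE\phi=\sum_aA_a\phi_a^2-{\sum_e}'K_e(1-Z_e^2)(\phi^{\rm s}_e)^2={\sum_e}'K_e\Big(Z_e\phi_e^{\rm s}+\frac{\phi_{e^-}-\phi_{e^+}}2\Big)^2.\tag{14}$$
Let $d^{\rm s}=0$ and $|\phi_a|\le1$. The terms of Eq. (13) that are quadratic in $\phi$ have the integrand
$$\phi^TE\phi+{\sum_e}'K_e(\zeta_e^2-Z_e^2)(\phi_e^{\rm s})^2+\sum_as_a\phi_a^2 .$$
By Eqs. (2) and (12), this is at most $\phi^TE\phi+(\dot S_{\rm tot}-\dot S_{\rm app})/2$. We replace $\hat O_t$ by $\lambda\hat O_t$ and minimise over $\lambda$. With $[y]_+=\max(y,0)$, we obtain for any sum of currents and densities with nonzero variance
$$\Delta S_{\rm tot}\ge\Delta S_{\rm app}+2\left[\frac{R_t[\phi]^2}{\operatorname{var}(\hat O_t)}-\int_0^t\phi^TE\phi\,\mathrm d\tau\right]_+.\tag{15}$$

Equation (15) improves each of the three measurable bounds of Ref. [7] by at least
$$\Gamma_t=2\int_0^t\mathrm d\tau{\sum_e}'K_eZ_e(\operatorname{artanh}Z_e-Z_e).$$
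This term is positive whenever some signal carries a net flux. Evaluating it requires that visible jumps can be counted.

*Uncertainty relation.* For $\phi=1$,
$$\Delta S_{\rm tot}\ge\frac{2\big(t\partial_t\langle\hat O_t\rangle-\int_0^t\langle V\rangle\,\mathrm d\tau-\langle\int_0^t\tau\,\mathrm d\hat O'_\tau\rangle\big)^2}{\operatorname{var}(\hat O_t)}+\Gamma_t .\tag{16}$$
The first term is the transient correlation TUR. For stationary currents on observed edges, the same correction appears in Ref. [12].

*Transport bound.* For any current weights $d_e$, the Cauchy–Schwarz inequality gives
$$\Delta S_{\rm app}-\Gamma_t=2\int_0^t\mathrm d\tau{\sum_e}'K_eZ_e^2\ge\frac{2\big(\int_0^t\mathrm d\tau\sum_e'K_eZ_ed_e\big)^2}{\int_0^t\mathrm d\tau\sum_e'K_ed_e^2}.$$
The last expression is the generalised TB.

*Correlation bound.* Let $z$ and $\omega$ be functions of the mesostate, with time averages $\bar z_t$ and $\bar\omega_t$. Take $\hat O_t=t\bar\omega_t$ and $\phi=(z-\langle z_\tau\rangle)/M$, where $M$ bounds the modulus of the numerator. We expand the square in Eq. (14) and use $(\phi^{\rm s}_e)^2\le1$. The cross term equals $-\partial_\tau\operatorname{var}(z_\tau)/2M^2$. With $t\mathcal D_t=\int_0^t\mathrm d\tau\sum'_eK_e(z_{e^+}-z_{e^-})^2$, we find
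$$\Delta S_{\rm tot}\ge\frac1{2M^2}\left\{\frac{4\big[\operatorname{cov}(\omega_t,\bar z_t)-\frac1t\int_0^t\operatorname{cov}(\omega_\tau,z_\tau)\,\mathrm d\tau\big]^2}{\operatorname{var}(\bar\omega_t)}-t\mathcal D_t+2\operatorname{var}(z_\tau)\Big|_0^t\right\}+\Gamma_t.\tag{17}$$
The first term is the transient CB. In a steady state, any constant may replace $\langle z_\tau\rangle$ in the probe.

### 4.3 Saturation and Stationary Systems

For a stationary process and a constant probe, Eq. (10) gives $R_t[\phi]/t\to H\phi$. Let $\mathbf 1_a$ be the unit vector of mesostate $a$, and put $q_e=(\mathbf 1_{e^-}+\mathbf 1_{e^+})/2$. Applying Eq. (13) to $c\cdot\hat O_t$ for all $c$ and $\phi$ gives the matrix inequality
$$G(\zeta,s)=\begin{pmatrix}C&H\\H^T&\operatorname{diag}(A_a+s_a)\end{pmatrix}-{\sum_e}'K_e(1-\zeta_e^2)\begin{pmatrix}d_e^{\rm s}\\q_e\end{pmatrix}\begin{pmatrix}d_e^{\rm s}\\q_e\end{pmatrix}^{T}\succeq0 .\tag{18}$$
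We therefore define
$$\boxed{\ \sigma_*(P,\nu,C)=\min\Big\{{\sum_e}'K_e\Psi(\zeta_e)+2\sum_as_a\ :\ |Z_e|\le\zeta_e<1,\ \ s_a\ge0,\ \ G(\zeta,s)\succeq0\Big\}.\ }\tag{19}$$
This program is convex in $(\zeta_e^2,s_a)$. It has one variable per signal pair and one per mesostate. For $C\succ0$ it is feasible, as one sees by taking $\zeta_e$ near $1$ and $s_a$ large. The minimum exists because the objective diverges as $\zeta_e\to1$ or $s_a\to\infty$.

**Theorem 2.** *For every nondegenerate observable and all admissible data,*
$$\inf\{\sigma:\ \text{stationary models with exactly the data }(P,\nu,C)\}=\sigma_*(P,\nu,C).$$
*The same holds if only models without loops and parallel channels are allowed.*

*Proof.* Call the infimum $\sigma_{\inf}$, with $\inf\emptyset=\infty$. Equations (12) and (18) show that $\sigma_{\inf}\ge\sigma_*$.

For the converse, let $U$ be the set of admissible data with the same mean rate $v$. It is convex and relatively open. By Lemma A.1, $\sigma_{\inf}$ is convex on $U$.

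By Proposition A.3, every $D\in U$ is the limit of the data $D_j\in U$ of models whose entropy productions $\sigma_j$ tend to $\sigma_*(D)$. The convex set on which $\sigma_{\inf}$ is finite is thus dense in $U$, so it equals $U$ [19, Thm. 6.3]. A finite convex function on $U$ is continuous [19, Thm. 10.1]. Hence
$$\sigma_{\inf}(D)=\lim_j\sigma_{\inf}(D_j)\le\lim_j\sigma_j=\sigma_*(D).$$
The last statement is Lemma A.2. ∎

Every valid inequality $\sigma\ge F(P,\nu,C)$ therefore satisfies $F\le\sigma_*$ on admissible data. For any such data, the quality factor $\sigma_*/\sigma$ can be brought arbitrarily close to one. If some occupations or frequencies are not measured, the infimum of $\sigma_*$ over the missing values is again optimal.

## 5 Comparison of Steady-State Bounds

### 5.1 Currents and Densities

Let $d^{\rm s}=0$. Then $\zeta_e$ enters only the lower right block of $G$. We have
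$$q_eq_e^T\preceq(\mathbf 1_{e^-}\mathbf 1_{e^-}^T+\mathbf 1_{e^+}\mathbf 1_{e^+}^T)/2 .$$
We may thus lower $\zeta_e$ to $|Z_e|$ if we add $K_e(\zeta_e^2-Z_e^2)/2$ to each of $s_{e^-}$ and $s_{e^+}$. By Eq. (2) the objective does not increase. A Schur complement then gives the semidefinite program
$$\sigma_*=\sigma_{\rm app}+2\min\Big\{\sum_as_a:\ s_a\ge0,\ E+\operatorname{diag}(s_a)\succeq H^TC^{-1}H\Big\}.\tag{20}$$

For a scalar observable, the constraint says that
$$2H\phi-\phi^TE\phi-\sum_as_a\phi_a^2\le C\qquad\text{for all }\phi .$$
The left side is concave in $\phi$ and affine in $s$. By Sion's minimax theorem [20], the constraint can be met with $\sum_as_a=S$ exactly when $2H\phi-\phi^TE\phi-S\max_a\phi_a^2\le C$ for all $\phi$. Optimising the scale of $\phi$ gives
$$\sigma_*=\sigma_{\rm app}+2\max_{|\phi_a|\le1}\left[\frac{(H\phi)^2}C-\phi^TE\phi\right].\tag{21}$$
With the best probe, the finite-time bound (15) thus becomes optimal as $t\to\infty$.

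### 5.2 A Single Mesostate

Without lumped states we recover known bounds. For currents, Eq. (20) becomes
$$\sigma_*=\sigma_{\rm app}+2\Big[v^TC^{-1}v-{\sum_e}'K_eZ_e^2\Big]_+ ,$$
which has the form of the hybrid bound of Ref. [12].

For the total count of one signal pair with traffic $K$, the determinant of $G$ gives
$$\frac CK\ge1-\zeta^2+\frac{\zeta^4}{\zeta^2+s/K}.$$
Together with Eq. (12), this is Eq. (30) of Ref. [10]. Reference [11] treats several counts in this setting and gives a class of saturating networks. Theorem 2 adds any number of mesostates, with their residence times and all cross-covariances.

### 5.3 Two-State Signals

Consider two mesostates $\rm A$ and $\rm B$ joined by one signal pair, as for a blinking molecule. There is no stationary net flux, so the TUR, the TB and $\sigma_{\rm app}$ vanish. We choose the unit of time such that $K=1$ and put $\Delta=P_{\rm A}-P_{\rm B}$.

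Let $\hat O=(\hat X,\hat N)$, where $\hat X$ is the time spent in $\rm A$ minus the time spent in $\rm B$, and $\hat N$ is the number of switches. For the probe $\phi=(\psi,-\psi)$ we have $\phi^{\rm s}=0$ and $H\phi=\psi y$, with $y=(\Delta^2-1,\Delta)^T$. Minimising the quadratic form of $G$ over $\psi$ gives
$$C\succeq(1-\zeta^2)\begin{pmatrix}0&0\\0&1\end{pmatrix}+\frac{yy^T}{1+s},\qquad s=s_{\rm A}+s_{\rm B}.\tag{22}$$
At $\zeta=s=0$, the right side is the covariance of the equilibrium two-state chain.

*Residence time alone.* Equation (21) gives
$$\sigma_*=2\big[(1-\Delta^2)^2/C_{XX}-1\big]_+ .$$
Where it is positive, this is the long-time CB with Popoviciu's inequality, which is therefore optimal for these data. Reference [7] recovers at most about half of the dissipation of a lumped four-state ring with this bound. By Theorem 2, no use of $(P,\nu,C_{XX})$ can recover more.

*Number of switches alone.* Equation (22) gives $C_{NN}\ge1-\zeta^2+\Delta^2-s$. Since $\Psi(\zeta)\ge2\zeta^2$,
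$$\sigma\ge2\big[1+\Delta^2-C_{NN}\big]_+ .\tag{23}$$
The counting bounds of Refs. [10, 11] vanish for a Fano factor $C_{NN}\ge1$. Knowing the occupations extends the detection of dissipation to all $C_{NN}<1+\Delta^2$.

*Cross-covariance.* Take $\Delta=0$, $C_{XX}=C_{NN}=1$ and $C_{XN}=\rho$, with $0<|\rho|<1$. By Theorem 2, finite networks with these data exist. The means and both variances equal those of an equilibrium two-state chain. A bound that combines the means with the fluctuations of densities alone, or of counts alone, must therefore return zero. This includes the long-time bounds of Refs. [7, 8, 10, 11].

Equation (22), however, requires $s(\zeta^2-\rho^2)\ge\rho^2$. Thus $\zeta>|\rho|$ and $(\zeta^2-\rho^2)+s\ge2|\rho|$. Equations (2) and (12) now give
$$\sigma\ge4|\rho|+2\rho\operatorname{artanh}\rho .\tag{24}$$
This bound is linear in a weak correlation and diverges as $|\rho|\to1$.

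## 6 Conclusion

### 6.1 Summary

Applying the Cauchy–Schwarz inequality to each pair of channels gives one transient inequality for currents, counts and densities. It sharpens the TUR, the TB and the CB of Ref. [7]. Its stationary form, Eq. (19), equals the least entropy production compatible with the measured means and long-time covariances, in the sense of an infimum. An optimisation over networks of arbitrary size thereby reduces to a convex program whose size depends only on what is observed.

### 6.2 Outlook

We have proved optimality for stationary long-time data and do not claim it at finite times. The networks in Appendix A are large and have long memory. Waiting-time distributions or covariances at finite times may exclude them and certify more dissipation. It remains to find the exact minimum for such data, or for a limited number of hidden states, and to control the sampling error of $\sigma_*$.

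## Appendix A: Construction of Saturating Networks

All models in this appendix are stationary. We specify them by positive probabilities and balanced fluxes, so that $r_k=J_k/p_{k^-}$.

### A.1 Two Operations on Networks

**Lemma A.1 (gluing).** *Take two models and identify a state of the first with a state of the second in the same mesostate. Multiply their probabilities and fluxes by $1-\lambda$ and $\lambda$, where $0<\lambda<1$, and add the probabilities at the common state. Then $P$, $\nu$ and $\sigma$ are the corresponding convex combinations. If both models have the same $v$, so is $C$.*

*Proof.* The new fluxes are balanced, and Eq. (1) is homogeneous of degree one in the fluxes. This proves the first claim.

For the second, shift the two solutions $g$ of Eq. (9) so that they agree at the common state. After multiplication by $p_x$, the Poisson equation is linear in $(p,J)$, so the combined function solves it. The formula for $C$ is linear in $J$. ∎

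**Lemma A.2.** *Every model has the same data and the same $\sigma$ as a model without loops or parallel channels.*

*Proof.* Number the channel pairs $j=1,\dots,N$. Attach a label in $\mathbb Z_{2N+1}$ to each state, and let the two channels of pair $j$ change the label by $\pm j$ at unchanged rates. These shifts are distinct and nonzero, so there are no loops or parallel channels.

The stationary process on any connected component projects onto the original stationary process. The visible record and $\sum_kJ_k\ln(r_k/r_{\bar k})$ are therefore unchanged. ∎

### A.2 Approximation of Arbitrary Data

**Proposition A.3.** *Let $(P,\nu,C)$ be admissible and let $(\zeta,s)$ be feasible in Eq. (19). There is a sequence of models with mean rate exactly $v$ whose data tend to $(P,\nu,C)$ and whose entropy production tends to $\sum_e'K_e\Psi(\zeta_e)+2\sum_as_a$.*

We first find weights $m_k$ that have the properties in Eq. (9), except that $m_k-d_k$ need not be a difference of a state function. We then add a hidden counter $g$ that makes it one. Weak feedback confines the counter, in the spirit of integral control [21]. The confinement estimate is a Foster–Lyapunov argument [22].

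*Proof.* **Step 1: a skeleton with one state per mesostate.** Give state $a$ the probability $P_a$. Represent each signal pair by two channel pairs with biases $\pm\zeta_e$ and traffics $K_e(1\pm Z_e/\zeta_e)/2$. Omit a pair of zero traffic, and use one unbiased pair if $\zeta_e=0$. These channels reproduce $\nu$.

Fix $\beta\in(0,1)$. If $s_a>0$, add at $a$ a hidden loop pair with bias $\beta$ and traffic $s_a/\beta^2$. The entropy production of the skeleton is
$$\sigma_\beta={\sum_e}'K_e\Psi(\zeta_e)+\frac{\Psi(\beta)}{\beta^2}\sum_as_a ,$$
which has the desired limit as $\beta\to0$.

Let $B$ be the matrix with one column $(J_k\mathbf 1_{k^-}-J_{\bar k}\mathbf 1_{k^+})/\sqrt{K_k}$ for each pair. The identity
$$J_k\phi_{k^-}^2+J_{\bar k}\phi_{k^+}^2-K_k(1-Z_k^2)(\phi^{\rm s}_k)^2=(J_k\phi_{k^-}-J_{\bar k}\phi_{k^+})^2/K_k$$
shows that the lower right block of $G$ is $G_{22}=BB^T$; the hidden loops supply $\operatorname{diag}(s_a)$. Put $\Xi=G_{12}G_{22}^+B$, where $G_{22}^+$ is the pseudoinverse. Since $G\succeq0$,
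$$\Xi B^T=G_{12},\qquad\Xi\Xi^T\preceq G_{11}.$$

With $\xi_k$ the columns of $\Xi$, define
$$m_k=(1-Z_k)d_k^{\rm s}+\xi_k/\sqrt{K_k},\qquad m_{\bar k}=(1+Z_k)d_k^{\rm s}-\xi_k/\sqrt{K_k}.$$
Using $J_k=K_k(1+Z_k)/2$ and $J_{\bar k}=K_k(1-Z_k)/2$, we obtain
$$\sum_kJ_km_k\mathbf 1_{k^-}^T={\sum_e}'K_e(1-\zeta_e^2)\,d^{\rm s}_eq_e^T+\Xi B^T=H,$$
$$\sum_kJ_km_km_k^T={\sum_e}'K_e(1-\zeta_e^2)\,d^{\rm s}_e(d^{\rm s}_e)^T+\Xi\Xi^T\preceq C .$$
Write the deficit in the second line as $\sum_jy_jy_j^T$. For each $j$, add at any state a hidden unbiased loop pair with traffic $1$ and weights $m=\pm y_j$. This changes neither the first line nor $\sigma_\beta$. We now have
$$\sum_{k^-=a}J_km_k=P_a(v-V_a),\qquad\sum_kJ_km_km_k^T=C.\tag{A1}$$
The *steps* $\delta_k=m_k-d_k$ satisfy $\delta_{\bar k}=-\delta_k$.

**Step 2: rounding the steps.** Fix $\eta>0$. Write each $\delta_k$ as a convex combination of the corners of its cell in $\eta\mathbb Z^n$. Split the pair into one pair per corner of positive weight, dividing both fluxes by these weights. Each new pair has that corner and its negative as steps, and $m=d+\delta$.

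At every state, also add $n$ hidden *steering* loop pairs, with unit fluxes and steps $\pm\eta$ along the coordinate axes. These changes preserve $P$, $\nu$, $\sigma_\beta$ and the first identity in (A1). The second identity acquires an error $O(\eta^2)$. We keep $\beta$ and $\eta$ fixed until the end.

**Step 3: a control parameter.** Consider changes $(\Delta P,\Delta\nu)$ with $\sum_a\Delta P_a=0$ and $\Delta\nu$ balanced. The resulting changes of $v$ fill $\mathbb R^n$. Indeed, a vector $c$ orthogonal to all of them makes $c\cdot V_a$ constant and $c\cdot d_e$ a gradient, so $c=0$ by nondegeneracy.

Choose $(\Delta P,\Delta\nu)$ linear in $\theta\in\mathbb R^n$ such that the mean rate becomes $v+\theta$. Add $\Delta\nu_e$ to one channel carrying $e$. Then adjust the forward steering fluxes, linearly in $\theta$, so that
$$\sum_{k^-=a}J_k(\theta)\,m_k=P_a(\theta)\,(v-V_a)\tag{A2}$$
holds with the original $v$ and $m_k$.

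For small $|\theta|$ this defines a skeleton with smooth positive rates $r_k(\theta)$. Summing (A2) over $a$ gives $\sum_kJ_k(\theta)\delta_k=-\theta$. By irreducibility, there are therefore smooth vectors $\chi_a(\theta)$ with
$$\sum_{k^-=a}r_k(\theta)\,[\delta_k+\chi_{k^+}(\theta)-\chi_a(\theta)]=-\theta .\tag{A3}$$

**Step 4: the network.** For small $\mu>0$, set
$$\ell=\mu^{-2},\qquad f(g)=\sqrt{\ell^2+|g|^2},\qquad\theta(g)=\mu\nabla f(g).$$
The states are the pairs $(a,g)$ with $g\in\eta\mathbb Z^n$ and $|g|_\infty\le L$, where $L$ is large. The state $(a,g)$ belongs to mesostate $a$. Channel $k$ leads from $(k^-,g)$ to $(k^+,g+\delta_k)$ at rate $r_k(\theta(g))$. Jumps that would leave the box are deleted.

The *boundary layer* consists of the states with $|g|_\infty>L-\max_k|\delta_k|$. There we add a constant $\Lambda$ to the rate of a steering jump that reduces the largest $|g_i|$.

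The steering jumps connect all values of $g$, so the network is irreducible. Below, $\kappa$ denotes constants that may depend on $\mu$ but not on $L$.

**Step 5: confinement.** Let $\mathcal L$ be the generator acting on functions, and put
$$W(a,g)=f(g)+\nabla f(g)\cdot\chi_a(\theta(g)).$$
We have $|\nabla f|\le1$ and $\|\nabla^2f\|\le1/\ell$. A jump $k$ therefore changes $W$ by
$$\nabla f\cdot[\delta_k+\chi_{k^+}(\theta)-\chi_{k^-}(\theta)]+O(\mu^2),$$
uniformly in $g$. Outside the boundary layer, (A3) gives $\mathcal LW=-\mu|\nabla f|^2+O(\mu^2)$. For small $\mu$ it follows that
$$\mathcal LW\le-\mu/4\qquad\text{whenever }|g|\ge\ell .\tag{A4}$$
In the boundary layer, the enhanced steering jump lowers $W$ by at least $\eta/(2\sqrt n)$. All other rates and increments are bounded. A sufficiently large $\Lambda$, independent of $L$, thus makes (A4) hold there too.

Since rates and increments are bounded, (A4) implies, for some $\gamma>0$ independent of $L$,
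$$\mathcal Le^{\gamma W}\le-\frac{\gamma\mu}8e^{\gamma W}+\kappa .$$
Taking the stationary average gives $\langle e^{\gamma W}\rangle\le\kappa$. As $W\ge|g|-\kappa$, the boundary layer and its neighbours have total probability at most $\kappa e^{-\gamma L}$.

Next fix a state $x_*=(a_*,0)$. By (A4) and Dynkin's formula, the mean time to reach the *core* $|g|<\ell$ from $(a,g)$ is at most $\kappa(1+|g|)$. From each of the finitely many core states, a fixed path leads to $x_*$. Hence $x_*$ is reached within unit time with probability at least some $p_0>0$ independent of $L$. After that unit of time, the mean of $|g|$ is at most $\kappa$.

The largest mean hitting time $T$ of $x_*$ from the core therefore obeys $T\le\kappa+(1-p_0)T$. Consequently, the mean hitting time of $x_*$ from any state is at most $\kappa L$.

**Step 6: means and entropy production.** Let $\tilde P_a$ be the stationary occupations, and $\tilde J_k$ the total flux through all copies of $k$. Outside the boundary layer, all rates are within $O(\mu)$ of the skeleton rates. As $L\to\infty$,
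$$\tilde J_k=\tilde P_{k^-}r_k(0)+O(\mu)+o(1).$$
The $\tilde J_k$ are balanced and the skeleton is irreducible. Hence $\tilde P=P$ and $\tilde J=J$ up to errors $O(\mu)+o(1)$. The rate-ratio formula for $\sigma$ shows that the entropy production equals $\sigma_\beta$ up to errors of the same order.

Regard the counter $g$ as a state function and define the residual
$$\varrho_x=V_x+\sum_{k^-=x}r_k(d_k+g_{k^+}-g_{k^-})-v .$$
It is bounded, and by (A2) it vanishes outside the boundary layer. The mean rate $\tilde v$ of the network thus satisfies $|\tilde v-v|=|\langle\varrho\rangle|\le\kappa e^{-\gamma L}$.

Now glue a copy of the skeleton to $x_*$, with weight $\lambda=e^{-\gamma L/2}$ and parameter
$$\theta=-(1-\lambda)(\tilde v-v)/\lambda .$$
This parameter tends to zero as $L\to\infty$. The glued model has mean rate exactly $v$, and its $P$, $\nu$ and $\sigma$ change by $o(1)$.

**Step 7: the covariance.** Put $g=0$ on the attached copy and define $\varrho$ as before. The residual remains bounded, with $\langle\varrho\rangle=0$ and $\langle|\varrho|\rangle\le\kappa\lambda$. Mean hitting times of $x_*$ remain at most $\kappa L$.

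Let $\tilde g_x$ be the expected integral of $\varrho$ along a path from $x$ until it hits $x_*$. Then $|\tilde g|\le\kappa L$. Moreover, $\mathcal L\tilde g=-\varrho$ away from $x_*$, and also at $x_*$ because $\langle\varrho\rangle=0$. Thus $g+\tilde g$ solves the Poisson equation exactly. By stationarity,
$$\sum_kJ_k|\tilde g_{k^+}-\tilde g_{k^-}|^2=2\langle\tilde g\cdot\varrho\rangle\le\kappa Le^{-\gamma L/2}\to0,$$
where the sum runs over all channels of the glued model.

Equation (9) and the Cauchy–Schwarz inequality now show that the covariance of this model is
$$\sum_k\tilde J_km_km_k^T+o(1)=C+O(\eta^2)+O(\mu)+o(1).$$
We let $L\to\infty$, $\mu\to0$, $\eta\to0$ and $\beta\to0$ in this order and choose a diagonal sequence. ∎
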